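\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\setlist{itemsep=2pt,topsep=4pt}

\newcommand{\uNC}{\mathsf{uNC}}
\newcommand{\uTC}{\mathsf{uTC}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\td}{\mathsf{td}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\Mark}{\mathsf{Mark}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Level}{\mathsf{Level}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\op}{\mathord{\langle}}
\newcommand{\cl}{\mathord{\rangle}}
\newcommand{\sep}{\mathord{|}}

\title{On the complexity of computing Strahler numbers,\\
pathwidth and treedepth of trees}
\author{Claude}
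\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganardi and Lohrey proved that computing the Strahler number of a binary tree,
given as a term, is complete for uniform $\mathsf{NC}^1$. We extend this theorem
to a family of parameters of unranked trees that are defined by repeated
branching. In particular, the Strahler number of an unranked tree and the
pathwidth of a tree are both complete for uniform $\mathsf{NC}^1$. An optimal
path decomposition can be computed within the same bound, and in logarithmic
space if the tree is given by adjacency lists. This proves a conjecture and
answers a question of Ganardi and Lohrey. The one case of the family that our
algorithm excludes is essentially treedepth. We show that the treedepth of
subcubic trees is hard for the tree evaluation problem under logspace reductions.
\end{abstract}

\section{Introduction}

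\paragraph{Strahler numbers and their relatives.}
The \emph{Strahler number} $\st(T)$ of a rooted tree $T$ is $0$ if $T$ has one
node. Otherwise, let $m$ be the largest Strahler number among the subtrees at the
children of the root. Then $\st(T)=m$ if exactly one child attains $m$, and
$\st(T)=m+1$ if several do. This is one of three classical parameters that count
how often a tree can branch. Call the two sides of an edge \emph{branches}, and
call the side without the root a \emph{lower} branch. For $j\ge1$, a tree has
\begin{itemize}
\item Strahler number greater than $j$ if and only if it has two disjoint lower
branches of Strahler number at least $j$,
\item pathwidth greater than $j$ if and only if it has three disjoint branches of
pathwidth at least $j$,
\item treedepth greater than $j$ if and only if it has two disjoint branches of
treedepth at least $j$.
\end{itemize}
All three parameters are bounded by $\Oh(\log n)$ on trees with $n$ nodes and can
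be computed in linear time; see \cite{EST94,Sche90} for pathwidth and
\cite{Sch89} for treedepth.

Ganardi and Lohrey \cite{GL26} determined the parallel complexity of the first
parameter on \emph{binary} trees. For a tree in term representation, deciding
$\st(T)\ge k$ is complete for $\uNC^1$, the uniform version of $\mathsf{NC}^1$.
They conjectured that the upper bound extends to unranked trees, and they asked
whether the pathwidth of a tree can be computed in logarithmic space.

\paragraph{Contributions.}
We study all recursions of the above form. A \emph{branching scheme} fixes the
number $d\ge2$ of disjoint branches, says whether they must be lower branches
(\emph{rooted} scheme) or not (\emph{unrooted} scheme), and fixes the number of
nodes needed to start the recursion. Our main result
(Theorem~\ref{thm-main}) is that the resulting parameter of unranked trees is
$\uNC^1$-complete for every scheme except the unrooted ones with $d=2$. The
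theorem of Ganardi and Lohrey is the rooted case $d=2$, restricted to binary
trees. Without this restriction we obtain their conjecture. The unrooted case
$d=3$ answers their question with the bound $\uNC^1$, which is contained in
logarithmic space. In Section~\ref{sec-decomp} we also construct an optimal path
decomposition in $\uNC^1$.

The excluded case behaves differently. In Section~\ref{sec-td} we reduce the tree
evaluation problem of Cook, McKenzie, Wehr, Braverman and Santhanam \cite{CMW12}
to the treedepth of trees of maximum degree three. So our theorem cannot be
extended to the remaining schemes, even with the weaker bound of logarithmic
space, without placing tree evaluation in logarithmic space.

We outline the upper bound. An alternating machine can follow the recursion by
guessing $d$ branches and choosing one universally. However, every branch that is
not a lower branch creates a hole in the current subtree. Up to
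$\Theta(\log n)$ holes accumulate, and naming a node takes $\log n$ bits. We show
that the holes can be placed at certain nodes called forks. Unless the answer is
evident, only a constant number of forks become new in each step. Relative to one
node of a balanced decomposition of the tree, the current subtree is then
described by a short bracket word, which changes by deletions and constantly many
insertions. A general lemma shows that derivations of this kind can be checked in
alternating logarithmic time.

\paragraph{Broader context: tree evaluation and width parameters.}
The proof in \cite{GL26} balances the input tree, building on Buss' algorithm for
Boolean formulas \cite{Bus87} and on \cite{GL19}. It then uses that a context acts
on Strahler numbers by a function with only two integer parameters. We also start
from a balanced decomposition, but we do not describe the functions computed by
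contexts.

For graphs of \emph{fixed} width, Elberfeld, Jakoby and Tantau proved versions of
Courcelle's theorem for logspace and for $\uNC^1$ \cite{EJT10,EJT12}, and Kintali
and Munteanu \cite{KM12} computed path decompositions in logspace. These results
do not cover the pathwidth of trees, which is unbounded. The idea of cutting off
subtrees at nodes with two large children comes from the sequential pathwidth
algorithms \cite{EST94,Sche90}.

The treedepth of trees, also called the node ranking number, is in $\mathsf{NC}$
\cite{TGP92}, whereas the edge version was recently shown to be
$\mathsf{P}$-complete \cite{GHY26}. Tree evaluation was proposed as a candidate for
separating logspace from $\mathsf{P}$. Cook and Mertz \cite{CM24} solved it in
space $\Oh(\log n\log\log n)$, and its membership in logspace is open.

\section{Preliminaries}

Logarithms are to base two.

\subsection{Trees, pieces, branching schemes}

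Trees are rooted, ordered and unranked. The \emph{term representation} of a tree
is its bracket word, with one pair of brackets for each node. Every node is an
ancestor and a descendant of itself, and $T(v)$ is the set of descendants of $v$.

A \emph{piece} of $T$ is a nonempty connected set $K$ of nodes. We regard it as a
tree rooted at its \emph{top} node. Its \emph{neighbours} are the nodes outside
$K$ that are adjacent to $K$. Every node $u\in K$ other than the top defines the
\emph{lower branch} $K\cap T(u)$ and the \emph{upper branch} $K\setminus T(u)$ of
$K$.

A \emph{branching scheme} consists of integers $d\ge2$ and $s\ge1$ and a mode,
which is \emph{rooted} or \emph{unrooted}. In rooted mode only lower branches are
\emph{admissible}, and in unrooted mode all branches are. The scheme defines
classes of pieces as follows:
\begin{itemize}
\item $K\in\C_0$ if $K$ has at least $s$ nodes.
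\item $K\in\C_{j+1}$ if $K$ has $d$ pairwise disjoint admissible branches in $\C_j$.
\end{itemize}
A piece in $\C_j$ has at least $2^j$ nodes. The scheme is \emph{exceptional} if it
is unrooted and $d=2$, and \emph{regular} otherwise. All upper branches contain
the top. Hence, in a regular scheme, any $d$ disjoint admissible branches include
at least two lower ones.

\begin{lemma}\label{lem-basic}
\begin{enumerate}[label=(\roman*)]
\item If $K\subseteq K'$ are pieces and $K\in\C_j$, then $K'\in\C_j$. In
particular, $\C_{j+1}\subseteq\C_j$.
\item If the scheme is regular and $K\in\C_{j+1}$, then the $d$ branches can be
chosen so that each is a component of $K\setminus\{v\}$ for some $v\in K$ that has
two children $u,u'$ with $T(u),T(u')\in\C_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use induction and extend each branch of $K$ to the branch of $K'$ on the
same side of the same edge. Disjoint branches remain disjoint, since three
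pairwise intersecting subtrees (here $K$ and the two sides) have a common node.

For (ii), let $K\cap T(u_1),\dots,K\cap T(u_e)$ be the lower branches, where
$e\ge2$, and let $w$ be the lowest common ancestor of the $u_i$. If there is an
upper branch, enlarge it to $K\setminus T(w)$. Replace each $u_i$ by its highest
ancestor that is not an ancestor of any other $u_l$. The branches remain disjoint,
and by (i) they remain in $\C_j$. The node $w$ and the parents of the new nodes
$u_i$ have the required two children.
\end{proof}

A \emph{path decomposition} of a graph is a sequence of vertex sets, called bags,
such that every edge lies in a bag and every vertex lies in a nonempty interval of
bags. Its width is the largest bag size minus one. The \emph{pathwidth} $\pw$ is
the least possible width. The \emph{treedepth} $\td$ of a single node is $1$. For a
larger tree it is $1+\min_v\max_U\td(U)$, where $U$ ranges over the components left
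by deleting $v$. Both parameters are monotone under taking subtrees.

\begin{theorem}[\cite{EST94,Sche90}]\label{thm-three}
Let $j\ge1$. A tree has pathwidth at least $j+1$ if and only if deleting some node
leaves at least three components of pathwidth at least $j$.
\end{theorem}

\begin{lemma}\label{lem-examples}
For every tree $T$ and $j\ge0$, the condition $T\in\C_j$ is equivalent to
\begin{enumerate}[label=(\roman*)]
\item $\st(T)\ge j$ for the rooted scheme with $d=2$, $s=1$,
\item $\pw(T)\ge j+1$ for the unrooted scheme with $d=3$, $s=2$,
\item $\td(T)\ge j+1$ for the unrooted scheme with $d=2$, $s=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. Statement (i) follows from the definition of $\st$.

For (ii), take one node from each of three disjoint branches. Their median lies in
none of the branches and separates them. Conversely, the components left by
deleting a node are disjoint branches. Now apply Theorem~\ref{thm-three}.

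Statement (iii) is known; see \cite{DGT12}. If two disjoint branches have
treedepth at least $j$, then deleting a node leaves one of them intact. If there
are no such branches, direct every edge away from a side of treedepth less than
$j$. Deleting a sink shows $\td(T)\le j$.
\end{proof}

\subsection{Computational complexity}

We write $\uTC^0$ and $\uNC^1$ for the $\mathsf{DLOGTIME}$-uniform circuit classes,
with the conventions of \cite{GL26}, and we use them for functions as well.
Hardness for $\uNC^1$ refers to $\uTC^0$ many-one reductions. The class $\uNC^1$
equals alternating time $\Oh(\log n)$ \cite{Ruz81}, and it is closed under
composition and under polynomially many parallel calls.

An alternating machine can check a $\uNC^1$ condition on its input and work tapes
in a \emph{side branch}, which is a universal branch that performs only this check.
This adds $\Oh(\log n)$ to the running time once, however many such branches there
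are. We also use that a property of strings of length $p$ that is decidable in
space $\Oh(\log^2p)$ is decidable in alternating time $\Oh(p)$. Indeed, the usual
simulation of space by alternating time \cite{CKS81} takes $\Oh(\log^4p)$ steps
and then reads one symbol of the string.

The \emph{type} of a finite structure is the set of monadic second-order (MSO)
sentences of quantifier rank at most $q$ that it satisfies. Here $q$ is a constant
to be fixed later. For a fixed relational signature there are finitely many types.
By the composition theorem \cite{Mak04}, the type of a disjoint union is determined
by the types of its parts, and the type after a quantifier-free redefinition of the
relations is determined by the type before.

\subsection{Balanced decompositions}\label{sec-regions}

Let $T$ have $n$ nodes. For a node $v$ with children $v_1,\dots,v_m$ define the
binary term
\[
\enc(v)=b(\enc(v_1),b(\enc(v_2),\dots,b(\enc(v_m),a)\dots)),
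\]
and let $t$ be the encoding of the root. We call the nodes of $t$
\emph{positions}. The $m+1$ displayed positions form the \emph{block} of $v$, and
we identify a set of nodes with the union of their blocks. Then pieces are
connected in $t$. Moreover, $T(v)$ is an interval in the preorder of $t$, which
starts at the first and ends at the last position of the block of $v$.

We decompose $t$ in the manner of parallel tree contraction \cite{ADKP89,Bus93}.
Number the leaves of $t$ by $1,\dots,n$ from left to right. Let $h(x)$ be the
largest $e$ such that $2^e$ divides the number of a leaf below $x$. Between two
numbers with the same $2$-adic valuation lies a number with a larger one. Hence the
left child $y$ and the right child $y'$ of an inner position $x$ satisfy
$h(y)\ne h(y')$. Define the \emph{rank} $r(x)$ as $2h(y)+1$ if $h(y)<h(y')$, and as
$2h(y')+2$ otherwise. Leaves have rank $0$. All ranks are at most $2\log n+2$.

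\begin{lemma}\label{lem-rank}
\begin{enumerate}[label=(\roman*)]
\item The lowest common ancestor of incomparable inner positions $x,x'$ has rank
greater than $\min(r(x),r(x'))$.
\item The path between two distinct positions of equal rank contains a position of
greater rank.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both children of the common ancestor have $h$-value at least
$\min(h(x),h(x'))$. This exceeds the least $h$-value of a child of $x$ or $x'$.

Statement (ii) is clear for leaves, and follows from (i) for incomparable inner
positions. So let $x$ be a proper ancestor of $x'$. By symmetry, let their common
rank be $2e+1$. Then $h(x')>e$, so $x'$ lies in the right subtree of $x$. The left
subtrees of $x$ and $x'$ each contain a leaf of valuation $e$, and none of larger
valuation. A leaf of larger valuation lies between these two. It therefore hangs to
the left of a position strictly between $x$ and $x'$. Both children of that position
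have $h$-value greater than $e$.
\end{proof}

By (ii), every nonempty connected set of positions has a unique element of largest
rank, its \emph{centre}. The \emph{region} $R(z)$ is the component of $z$ among the
positions of rank at most $r(z)$, and we put $R^\circ(z)=R(z)\setminus\{z\}$. The
following properties are immediate, the last one by Lemma~\ref{lem-rank}(i).
\begin{itemize}
\item A connected set with centre $z$ is contained in $R(z)$.
\item If $z'\in R^\circ(z)$, then $R(z')\subseteq R^\circ(z)$.
\item The components of $R^\circ(z)$ are regions. There are at most three: the
upper, the left and the right \emph{subregion} of $R(z)$.
\item At most one edge leaves $R(z)$ downwards.
\end{itemize}
The tree $t$, the ranks and the regions are computable in $\uTC^0$ from the term
representation of $T$.

\section{Complexity of branching parameters}\label{sec-main}

For a fixed branching scheme, we consider the following problem:
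\begin{itemize}
\item Input: an unranked tree $T$ in term representation and a number $k$.
\item Question: Does $T\in\C_k$ hold?
\end{itemize}

\begin{theorem}\label{thm-main}
For every regular branching scheme, this problem is $\uNC^1$-complete.
\end{theorem}

Lemma~\ref{lem-examples} and the logspace conversion of adjacency lists into terms
give:

\begin{corollary}\label{cor-main}
Deciding $\st(T)\ge k$ and deciding $\pw(T)\ge k$ are both $\uNC^1$-complete for
unranked trees in term representation. For trees given by adjacency lists, both
parameters are computable in logarithmic space.
\end{corollary}

The proof of the upper bound has two ingredients: a fast way of checking certain
derivations, and short descriptions of pieces.

\subsection{Checking derivations}

Fix finite alphabets $\Delta,\Gamma$ and an integer $c\ge1$. For an input of length
$n$, a \emph{claim} is a pair $(\alpha,\sigma)\in\Delta^*\times\Gamma^*$ with
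$|\alpha|\le H$, where $H=c\lceil\log(n+1)\rceil$. We call $\alpha$ its
\emph{address} and $\sigma$ its \emph{word}. Suppose that every input determines a
set of \emph{rules} with the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item A rule has a conclusion $(\alpha,\sigma)$ and at most $c$ premises. Each
premise is a claim $(\alpha a,\sigma')$ or the negation of a claim
$(\alpha a,\varepsilon)$, where $a\in\Delta$.
\item At most one premise is designated as \emph{principal}. It is not negated, and
its word is obtained from $\sigma$ by deleting any number of letters and inserting
at most $c$ letters. The words of all other premises have length at most
$\frac34|\sigma|+c$.
\item Given the input and a candidate rule, one can decide in $\uNC^1$ whether it is
a rule.
\end{enumerate}
A claim is \emph{derivable} if it is the conclusion of a rule whose premises all
hold. Here a claim holds if it is derivable, and its negation holds if it is not.
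This is well defined by induction on $H-|\alpha|$.

\begin{lemma}\label{lem-check}
The set of inputs for which $(\varepsilon,\varepsilon)$ is derivable belongs to
$\uNC^1$.
\end{lemma}

\begin{proof}
We give a recursive alternating procedure that accepts a claim $(\alpha,\sigma)$ if
and only if it is derivable. For a negated premise, the procedure is run with
existential and universal states, and with acceptance and rejection, interchanged.
Every guessed rule is verified in a side branch. The procedure rejects if a guessed
address or word exceeds the length bound stated for it.

Let $p=|\sigma|$. If $p<32c$, guess a rule for the claim and continue universally
with its premises. Now let $p\ge32c$ and $m=\lfloor p/(8c)\rfloor$. A \emph{chain}
is a sequence of claims
$(\alpha,\sigma)=(\alpha_0,\sigma_0),\dots,(\alpha_k,\sigma_k)$ with $k\le m$ such
that, for every $i<k$, some rule has conclusion $(\alpha_i,\sigma_i)$ and principal
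premise $(\alpha_{i+1},\sigma_{i+1})$, and its other premises hold. The words of a
chain have length at most $p+cm\le9p/8$. Hence every non-principal premise of a rule
for one of its claims has a word of length at most $27p/32+c\le7p/8$.

The claim $(\alpha,\sigma)$ is derivable if and only if there is a chain such that
\begin{itemize}
\item $k=m$ and the last claim is derivable, or
\item $k<m$ and the last claim is derivable by a rule without principal premise.
\end{itemize}
The procedure guesses $k$, the last $k$ letters of $\alpha_k$, and $\sigma_k$. One
universal branch checks the last claim. If $k=m$, it makes a recursive call on this
claim. If $k<m$, it guesses the rule and continues universally with its premises.

The other universal branch checks that a chain exists. All addresses $\alpha_i$ are
prefixes of $\alpha_k$, so only the words are missing. We use bisection, starting
with the interval $[0,k]$. For the current interval $[i,i']$, the words $\sigma_i$
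and $\sigma_{i'}$ are already specified. If $i=i'$, it remains to check that the two
specifications give the same word. Otherwise, guess $l$ with $i\le l<i'$, and guess
two \emph{scripts} that produce $\sigma_l$ and $\sigma_{l+1}$ from $\sigma_i$. Then
choose universally between the interval $[i,l]$, the interval $[l+1,i']$, and the
single step from $l$ to $l+1$.

A script is a list of instructions of the form ``copy $g$ letters, then delete one
letter or insert a given letter''. The remaining letters are copied at the end. The
numbers $g$ are written in a self-delimiting binary code. For words of length at
most $2p$, concavity of the logarithm shows that $e\ge1$ instructions take
$\Oh(e\log(2+p/e))$ bits. The scripts and choices are only recorded on a tape, and
are not executed.

To bound the length of this record, fix a chain. Let the cost of a step be one plus
its number of insertions and deletions. There are at most $cm$ insertions and at
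most $p+cm$ deletions, so the total cost is at most $2p$. One can choose $l$ so that
each of the two subintervals has at most half the cost of $[i,i']$. After $\ell$
rounds, the cost is then at most $2p/2^\ell$, and the scripts of the next round take
$\Oh(p(\ell+1)/2^\ell)$ bits. Including the indices, the record has length
\[
\Oh(\log^2p)+\sum_{\ell\ge0}\Oh\bigl(p(\ell+1)/2^\ell\bigr)=\Oh(p),
\]
and there are $\Oh(\log p)$ rounds. The procedure enforces both bounds and rejects
if they are exceeded. This does not affect soundness, and some choice of guesses
respects them whenever a chain exists.

When the bisection stops, the procedure guesses the two relevant words explicitly
and compares them with the record in a side branch. Applying one script is a logspace
transduction, so $\Oh(\log p)$ applications can be composed in space $\Oh(\log^2p)$.
The comparison therefore takes alternating time $\Oh(p)$. For a trivial interval,
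the procedure finally tests the two words for equality. For a single step, it guesses
the rule, shortens the address accordingly, and continues universally with the
non-principal premises.

Apart from side branches, $\Oh(p+1)$ steps pass until the next recursive call.
Consider the potential $4c(H-|\alpha|)+|\sigma|$. If $p<32c$, it drops by at least
$3c$. In a call on a non-principal premise it drops by at least $p/8$. In the call on
$(\alpha_m,\sigma_m)$ it drops by at least $4cm-cm\ge p/4$. Initially it is $4cH$, so
the total time is $\Oh(\log n)$. All words that occur have length $\Oh(\log n)$, so
the side branches also take time $\Oh(\log n)$.
\end{proof}

\subsection{Describing pieces by words}

Fix a regular scheme and a tree $T$, decomposed as in Section~\ref{sec-regions}. A
\emph{$j$-atom} is an inclusion-minimal set of the form $T(v)$ in $\C_j$. Distinct
$j$-atoms are disjoint, and $T(u)\in\C_j$ if and only if $T(u)$ contains a $j$-atom.
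Let $M_j$ be the set of centres of $j$-atoms, and let $M_{-1}=\emptyset$.

For a position $z$ and a number $j\ge0$ we make the following definitions.
\begin{itemize}
\item A node $u$ is \emph{$(z,j)$-big} if $T(u)\in\C_j$ or
$T(u)\not\subseteq R^\circ(z)$.
\item A \emph{$(z,j)$-fork} is a node with at least two $(z,j)$-big children.
\item A piece is \emph{$(z,j)$-closed} if each of its neighbours is a $(z,j)$-fork or
has a block that is not contained in $R(z)$.
\item A \emph{$(z,j)$-frame} is a $(z,j)$-closed piece $K$ with
$z\in K\subseteq R(z)$.
\end{itemize}
We omit the prefix $(z,j)$ when it is clear. Ancestors of big nodes are big. Forks
and neighbours of closed pieces are big. If $z'\in R(z)$ and $j'\le j$, then being
big, being a fork and being closed all pass from $(z,j)$ to $(z',j')$.

A \emph{placement} is a set of pairs of a position and a symbol. Its \emph{word}
lists the symbols in the preorder of their positions. Symbols at the same position
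are listed in a fixed order. We use the six symbols
\[
\op\quad\uparrow\quad\bullet\quad\sep\quad\downarrow\quad\cl
\]
in this order. For a piece $K$, the placement $D_{z,j}(K)$ contains the following
for every fork $v\in K$: the symbol $\op$ at the first position of its block, the
symbol $\cl$ at the last position, and the symbol $\sep$ at the $i$-th position
whenever the $i$-th child of $v$ is big. All these positions belong to $K$.

A \emph{limb} of a frame $K$ is a branch $B=K\setminus T(v)$ for a fork $v\in K$, or
a branch $B=K\cap T(u)$ for a big child $u$ of a fork in $K$. The
\emph{$(z,j)$-code} of $(K,B)$ consists of $D_{z,j}(K)$, the pair $(z,\bullet)$, and
one arrow. In the first case the arrow is $\uparrow$ at the position of the symbol
$\op$ of $v$. In the second case it is $\downarrow$ at the position of the symbol
$\sep$ of $u$.

\begin{lemma}\label{lem-unique}
For fixed $z$ and $j$, the word of the code of $(K,B)$ determines $K$ and $B$.
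\end{lemma}

\begin{proof}
The arrow sits at the same position as the preceding symbol. It therefore suffices
to show that two frames $K,K'$ are equal if they give the same word without the
arrow.

The number of brackets that are open at $\bullet$ is the number of forks $v$ in the
frame with $z\in T(v)$. The tops of $K$ and $K'$ are comparable. If the top of $K$
were strictly below the top of $K'$, its parent would be a neighbour of $K$ in
$K'\subseteq R(z)$, and hence a fork. Then $K'$ would have more open brackets than
$K$. By symmetry, the tops are equal.

Suppose that $K\neq K'$. Let $x$ be the first node of the symmetric difference in
preorder, say $x\in K\setminus K'$. Its parent lies in both frames, so $x$ is a
neighbour of $K'$ within $R(z)$, and hence a fork. The two placements agree before
$T(x)$, and the next symbol for $K$ is $\op$. So the next symbol for $K'$ is the
$\op$ of a fork $x'\in K'$. Since $K'$ is disjoint from $T(x)$, the node $x'$ comes
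after $T(x)$. The lowest common ancestor of $x$ and $x'$ lies in $K'$ and is a fork.
Its symbol $\sep$ for the child above $x'$ comes after $T(x)$ and before $T(x')$.
This is a contradiction.
\end{proof}

The next lemma shows that the description changes little when the level decreases,
even if the region shrinks a great deal.

\begin{lemma}\label{lem-few}
Let $j\ge1$ and $z\in R(z_0)$. Let $K\subseteq R(z)$ be a $(z_0,j)$-closed piece that
contains at most $d$ many $(j-1)$-atoms. Then
\[
|D_{z,j-1}(K)\setminus D_{z_0,j}(K)|\le c_1:=(2d+1)(d+4).
\]
\end{lemma}

\begin{proof}
Call a node \emph{old} if it is $(z_0,j)$-big. Call it \emph{new} if its parent is
in $K$ and it is $(z,j-1)$-big but not old. Let $u$ be new. No node of $T(u)$ is old,
whereas all neighbours of $K$ are old. Hence $T(u)\subseteq K\subseteq R(z)$, and so
$T(u)$ contains $z$ or one of the $(j-1)$-atoms in $K$. Consequently, all new nodes
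lie on at most $d+1$ paths that start at the root of $T$.

A node $v\in K$ carries an additional pair only if it is a $(z,j-1)$-fork with a new
child. If $v$ has an old child, it is the last old node on one of the paths.
Otherwise it has two new children, and two of the paths part at $v$. So there are at
most $2d+1$ such nodes. Each receives at most $d+1$ symbols for new children. If it
was not a $(z_0,j)$-fork, it also receives two brackets and at most one symbol for an
old child.
\end{proof}

From now on, placements have $d+2$ \emph{tracks} $0,\bar0,1,\dots,d$, each with its
own copy of the six symbols. At a single position, symbols are ordered first by
track. For a set $K\subseteq R(z)$ and a placement $\pi$ on $R(z)$, let
$\mathcal S(z,j,K,\pi)$ be the structure with universe $R(z)$, the left and right
child relations, and unary predicates for
\begin{itemize}
\item the leaves of $t$ and the right children in $t$,
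\item the positions whose parent, left child or right child, respectively, lies
outside $R(z)$,
\item the sets $\{z\}$, $M_j\cap R^\circ(z)$, $M_{j-1}\cap R^\circ(z)$ and $K$,
\item the positions of each symbol in $\pi$.
\end{itemize}
Note that this structure does not record whether $z$ itself belongs to $M_j$ or
$M_{j-1}$.

\begin{lemma}\label{lem-mso}
Let $\ell\in\{j,j-1\}$ with $\ell\ge0$.
\begin{enumerate}[label=(\roman*)]
\item A $(z,\ell)$-closed piece that contains a position of $M_\ell\cap R^\circ(z)$
contains the corresponding atom.
\item The $(z,\ell)$-frames, their limbs and their codes are definable in
$\mathcal S(z,j,K,\pi)$ by fixed MSO formulas.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be an $\ell$-atom with centre $y\in R^\circ(z)$. Then
$A\subseteq R(y)\subseteq R^\circ(z)$. By minimality of $A$, no node of $A$ has a big
child. So no node of $A$ is a neighbour of a closed piece. Since $A$ is connected,
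(i) follows.

The blocks contained in $R(z)$ are definable, as are pieces and branches. Let the
block of $v$ be contained in $R(z)$. Call a child $u$ of $v$ \emph{visible} if
$T(u)\not\subseteq R^\circ(z)$ or $T(u)$ meets $M_\ell$. This is a definable property
of the corresponding position in the block of $v$. Big children are visible. If $u$
is visible but not big, then $T(u)$ contains the centre of an atom $A$ as above and
is properly contained in $A$. The siblings of $u$ then lie in $A$ and are not
visible. Hence $v$ is a fork if and only if it has two visible children, and in this
case its visible children are exactly its big children. This proves (ii).
\end{proof}

When we form the word of a placement on a region, we insert an extra letter $\square$
in place of the subtree of $t$ hanging below the region, if there is one. The word
$\sigma$ on $R(z)$ is then obtained from the words on the subregions by
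\begin{equation}\label{eq-word}
\sigma=\sigma_{\mathrm{up}}[\,\square\,/\,\gamma\,\sigma_{\mathrm{left}}\,
\sigma_{\mathrm{right}}\,],
\end{equation}
where $\gamma$ lists the symbols at $z$. A missing subregion contributes $\square$,
except that $\sigma_{\mathrm{left}}=\sigma_{\mathrm{right}}=\varepsilon$ if $z$ is a
leaf.

Similarly, by the composition theorem, a fixed finite table yields the type of
$\mathcal S(z,j,K,\pi)$ from the following data: the types of the corresponding
structures on the subregions, the membership of their centres in $M_j$ and $M_{j-1}$,
and the predicates and incident edges at $z$. Here we use that the top of a region
and its unique downward edge are marked by predicates.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We begin with the upper bound. We may assume $k\le\log n$. Since $T\in\C_k$ if and
only if $M_k\neq\emptyset$, it suffices to decide $z_*\in M_k$ for a given position
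$z_*$. We apply Lemma~\ref{lem-check} with three kinds of claims.
\begin{itemize}
\item $\Mark(z,j)$ is \emph{true} if $z\in M_j$.
\item $\Type(z,j,\tau,\sigma)$ is \emph{true} if there are a set $K\subseteq R(z)$
and a placement $\pi$ on $R(z)$ with word $\sigma$ such that
$\mathcal S(z,j,K,\pi)$ has type $\tau$. We call $(K,\pi)$ a \emph{witness}.
\item $\Level(z,j,\tau,\sigma)$ is \emph{true} if there is such a witness in which
$K$ is a piece in $\C_j$.
\end{itemize}
For the purposes of (R2), the word of a mark claim is empty, the word of a type claim
is $\sigma$, and the word of a level claim is $\sigma$ with every letter repeated
$2d$ times.

There are four kinds of rules. The quantifier rank $q$ is chosen large enough for the
finitely many statements that occur in them, all of which are MSO-definable by
Lemma~\ref{lem-mso}. In these statements, $K$ is the distinguished set of the
structure.

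\medskip\noindent
\emph{Split.} The conclusion is a type or level claim for $(z,j,\tau,\sigma)$. For
each subregion $R(z_i)$, the premises include a type or level claim for
$(z_i,j,\tau_i,\sigma_i)$. They also include either $\Mark(z_i,\ell)$ or its
negation, for each $\ell\in\{j,j-1\}$ with $\ell\ge0$. For some choice of the symbols
at $z$ and of the membership of $z$ in $K$, the word $\sigma$ and the type $\tau$ must
result from these data by \eqref{eq-word} and the composition table. If the conclusion
is a type claim, no premise is a level claim. If it is a level claim, exactly one
premise is a level claim, and $\tau$ states that $K$ lies in the corresponding
subregion.

\medskip\noindent
\emph{Stop.} The claim $\Level(z,j,\tau,\sigma)$ follows from
$\Type(z,j,\tau,\sigma)$ in two cases:
\begin{itemize}
\item $j=0$, and $\tau$ states that $K$ is a piece with at least $s$ nodes;
\item $j\ge1$, and $\tau$ states that $K$ is a $(z,j-1)$-frame containing at least
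$d$ positions of $M_{j-1}\cap R^\circ(z)$.
\end{itemize}

\noindent
\emph{Branch.} For $j\ge1$, the claim $\Level(z,j,\tau,\sigma)$ follows from
$\Type(z,j,\tau^*,\sigma^*)$ and the claims $\Level(z,j-1,\tau_i,\sigma_i)$ for
$1\le i\le d$, provided that:
\begin{itemize}
\item Erasing the tracks $1,\dots,d$ turns $\tau^*$ into $\tau$ and $\sigma^*$ into
$\sigma$.
\item The type $\tau^*$ states that $K$ is a $(z,j-1)$-frame with pairwise disjoint
admissible limbs $B_1,\dots,B_d$ such that track $i$ holds the code of $(K,B_i)$.
\item Each $\tau_i$ states that $K$ is a limb of some $(z,j-1)$-frame $K'$ and that
track $0$ holds the code of $(K',K)$.
\item Track $0$ of $\sigma_i$ spells the same word as track $i$ of $\sigma^*$.
\end{itemize}

\noindent
\emph{Atom.} The claim $\Mark(z,j)$ follows from $\Level(z,j,\tau,\sigma)$ if $\tau$
states that $K$ has the form $T(v)$ and is disjoint from $M_j\cap R^\circ(z)$.

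\medskip
We admit only those instances of these rules that satisfy (R2), for a constant $c$
that is large enough in terms of $d$. Give a claim the \emph{height}
$3(r(z)+j)+\kappa$, where $\kappa=2,1,0$ for mark, level and type claims,
respectively. Every premise has smaller height than its conclusion.

The empty address stands for $\Mark(z_*,k)$. Each further letter records the kind and
type of the next claim, whether $j$ decreases, and whether $z$ moves to the centre of
the upper, left or right subregion. So addresses have length $\Oh(\log n)$, and (R1)
holds. An address can be decoded in $\uTC^0$: for each candidate $z\in R(z_*)$, sort
the regions between $R(z_*)$ and $R(z)$ by rank and compare the resulting moves with
the address. The remaining conditions on a rule are finite table lookups, local
properties of the decomposition, and logspace tests on the words, which have length
$\Oh(\log n)$ in all rules that the procedure guesses. Thus (R3) holds as well.

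Call a level claim for $(z,j,\tau,\sigma)$ \emph{good} if it has a witness $(K,\pi)$
with $K\in\C_j$ such that, for some $z_0$ with $z\in R(z_0)$, the piece $K$ is
$(z_0,j)$-closed and $\pi$ contains $D_{z_0,j}(K)$ on both track $0$ and track
$\bar0$. We also require that the other tracks of $\pi$ are empty.

\begin{claim}\label{cl-correct}
Every derivable claim is true. All true mark claims, all true type claims and all good
level claims are derivable.
\end{claim}

We prove both statements together by induction on the height. In particular, we may
assume that a mark premise or its negation holds exactly when it is true.

\emph{Soundness.} For Split, unite the witnesses on the subregions. For Stop with
$j\ge1$, Lemma~\ref{lem-mso}(i) shows that $K$ contains $d$ many $(j-1)$-atoms. These
are disjoint lower branches of $K$, so $K\in\C_j$. For Atom, the set $K\in\C_j$
contains a $j$-atom, whose centre can only be $z$. For Branch, the type premise
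provides a frame $K$ with limbs $B_1,\dots,B_d$. The $i$-th level premise provides a
frame and a limb in $\C_{j-1}$ whose code has the same word as the code of $(K,B_i)$.
By Lemma~\ref{lem-unique}, this limb is $B_i$. Hence $K\in\C_j$.

\emph{True type claims.} Apply Split to the restrictions of a witness. By
\eqref{eq-word}, each word $\sigma_i$ is a subsequence of $\sigma$ with at most one
letter added, and their total length is at most $|\sigma|+1$. So (R2) holds with the
longest one as principal premise.

\emph{True mark claims.} Let $z$ be the centre of a $j$-atom $A$. Choose $K=T(v)$
maximal subject to $A\subseteq K\subseteq R(z)$ and $K\cap M_j=\{z\}$. Every
$(z,j)$-big node $u\in K$ satisfies $z\in T(u)$. So $K$ has no forks, and
$D_{z,j}(K)$ is empty.

We check that $K$ is $(z,j)$-closed. Its only possible neighbour is the parent $w$ of
$v$. Suppose that the block of $w$ lies in $R(z)$. By maximality,
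$T(w)\not\subseteq R(z)$, or $T(w)$ contains the centre of a second $j$-atom. That
atom is disjoint from $A$, so it does not contain $w$. In both cases $w$ has a big
child other than $v$, and is therefore a fork. Thus $K$ and the empty placement
witness a good level claim with $|\sigma|\le1$, and Atom applies.

\emph{Good level claims.} Let $K,\pi,z_0$ be as in the definition. If $z\notin K$,
then $K$ lies in one subregion, and we apply Split. The level premise is good with the
same $z_0$, and we make it principal. The type premises have words of length at most
$|\sigma|+1$. Since the word of the conclusion has length $2d|\sigma|$, (R2) holds.

Now let $z\in K$. If $j=0$, then Stop applies. If $j\ge1$, then $K$ is a
$(z,j-1)$-frame, and Stop applies if $K$ contains $d$ positions of
$M_{j-1}\cap R^\circ(z)$. In both cases (R2) holds as before.

In the remaining case, $K$ contains at most $d$ many $(j-1)$-atoms. By
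Lemma~\ref{lem-basic}(ii), $K$ has pairwise disjoint admissible limbs
$B_1,\dots,B_d\in\C_{j-1}$. Each $B_i$ is $(z,j-1)$-closed, since its neighbours are
one fork and some neighbours of $K$. We apply Branch. For the type premise, add the
codes of the pairs $(K,B_i)$ to $\pi$. For the $i$-th level premise, take the set
$B_i$ and the placement $\pi_i$ that has the code of $(K,B_i)$ on track $0$ and
$D_{z,j-1}(B_i)$ on track $\bar0$. This premise is good, with $z$ in the role of
$z_0$.

It remains to verify (R2). Put $p=|D_{z_0,j}(K)|$ and $p_i=|D_{z,j-1}(B_i)|$. Because
of the two tracks, $|\sigma|\ge2p$. Lemma~\ref{lem-few} gives
\[
|\pi_i\setminus\pi|\le2c_1+2,\qquad |\sigma_i|\le p+p_i+c_1+3,\qquad
p_1+\dots+p_d\le p+c_1 .
\]
By the first inequality, any level premise may be principal, and we choose one with
maximal $p_i$. For the others, $p_i\le(p+c_1)/2$, so
$|\sigma_i|\le\frac32p+\Oh(1)\le\frac34|\sigma|+\Oh(1)$. Finally,
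\[
|\sigma^*|\le|\sigma|+d(p+c_1+2)\le\tfrac34\cdot2d|\sigma|+\Oh(1).
\]
This proves Claim~\ref{cl-correct}. So $\Mark(z_*,k)$ is derivable if and only if
$z_*\in M_k$, and Lemma~\ref{lem-check} yields the upper bound.

\medskip
For the lower bound we reduce, as in \cite{GL26}, from the evaluation of Boolean
formulas over $\wedge$ and $\vee$, which is $\uNC^1$-complete \cite{Bus87}. After a
$\uTC^0$ transformation \cite{GL19}, all leaves of the formula have the same
logarithmic depth $h\ge1$. We assign a tree $T_g$ to each subformula $g$.
\begin{itemize}
\item For a true leaf, take a path with $s$ nodes, rooted at an end. For a false leaf,
take a path with $s-1$ nodes. An empty path is omitted from the trees above it.
\item For $g_1\wedge g_2$, put a new root above $d-1$ copies of $T_{g_1}$ and one copy
of $T_{g_2}$.
\item For $g_1\vee g_2$, put a new root above $d$ copies each of $T_{g_1}$ and
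$T_{g_2}$.
\end{itemize}
An inner subformula is true if and only if at least $d$ of its copies come from true
subformulas. We show by induction that, for $g$ of height $i$, every piece of $T_g$ in
$\C_i$ contains the root, and that $T_g\in\C_i$ if and only if $g$ is true.

This is clear for $i=0$, so let $g$ have height $i+1$. No copy below the root contains
two disjoint pieces in $\C_i$. Hence every piece in $\C_{i+1}$ contains the root. If
$g$ is true, then $d$ copies are in $\C_i$, so $T_g\in\C_{i+1}$. Conversely, take $d$
disjoint admissible branches of $T_g$ in $\C_i$. If one of them were an upper branch,
all the others would lie in a single copy. This is impossible, since at least two are
lower branches. So all $d$ are lower branches, and they lie in distinct copies. Thus
$g$ is true.

The final tree is the unfolding of a DAG of bounded degree and logarithmic depth whose
paths can be read off from the formula. Its term representation is therefore
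computable in $\uTC^0$ \cite[Lemma~3.4]{GL19}. Taking $k=h$ completes the reduction.
\end{proof}

\section{Optimal path decompositions}\label{sec-decomp}

We now turn the decision procedure for pathwidth into a construction. The
decomposition is the familiar one based on critical nodes \cite{EST94,Sche90}. We show
how to find all its levels by parallel pathwidth tests.

\begin{theorem}\label{thm-decomp}
From the term representation of a tree, a path decomposition of minimum width can be
computed in $\uNC^1$. For undirected trees given by adjacency lists, it can be
computed in logarithmic space, and deciding $\pw(T)\ge k$ is complete for logarithmic
space.
\end{theorem}

\begin{proof}
Let $j\ge1$, and suppose that deleting a path $u_1,\dots,u_m$ from a tree leaves only
components of pathwidth less than $j$. Then the tree has pathwidth at most $j$. For
$i=1,\dots,m$, list the decompositions of the components adjacent to $u_i$, with $u_i$
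added to every bag. Follow them by the bag $\{u_i,u_{i+1}\}$, or by $\{u_m\}$ if $i=m$.

Let $K$ be a piece with $\pw(K)\le j$. Call $u\in K$ \emph{full} if
$\pw(K\cap T(u))=j$, and \emph{critical} if it has two full children. By
Theorem~\ref{thm-three}, no node has three full children, and a critical node $w$
leaves an upper branch of pathwidth less than $j$, if it leaves one at all. Hence all
full nodes are comparable with $w$, and there is at most one critical node. Let
$P_j(K)$ be the set of full nodes that are not proper ancestors of a critical node. It
is a path or empty, and all components of $K\setminus P_j(K)$ have pathwidth less than
$j$.

We use the following consequence. Let $w$ be a non-root node of a tree $U$, and suppose
that $U(w)$ and the subtrees at two children of $w$ have pathwidth $j$. Then
\begin{equation}\label{eq-peel}
\pw(U)\ge j+1\iff\pw(U\setminus U(w))\ge j .
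\end{equation}
The implication from right to left is Theorem~\ref{thm-three}. For the other one,
delete the path $P_j(U(w))$.

Compute $L=\pw(T)\le\log n+1$ by Corollary~\ref{cor-main}. We may assume $L\ge1$.
Starting with $T$, for $j=L,\dots,1$ delete $P_j(K)$ from every current component $K$.
If $v$ is still present at the start of stage $j$, let $K_j(v)$ be its component and
put $Q_j(v)=K_j(v)\cap T(v)$. The \emph{status} of $v$ at stage $j$ is
\begin{itemize}
\item \emph{low} if $v$ is not full; then $Q_{j-1}(v)=Q_j(v)$;
\item \emph{high} if $v$ is a proper ancestor of a critical node $w$; then
$Q_{j-1}(v)=Q_j(v)\setminus T(w)$;
\item \emph{deleted} otherwise.
\end{itemize}

For rooted trees $Q$ and $U$, let $Q+U$ result from identifying their roots. Let $N_j$
be the complete ternary tree of height $j$, which has pathwidth $j$. Let $G_j$ have a
root with a single child, below which there are two copies of $N_j$. Suppose that $v$
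is present at the start of stage $j$. By \eqref{eq-peel},
\[
\begin{aligned}
\pw(Q_j(v)+G_j)\ge j+1&\iff v\text{ is not low at stage }j,\\
\pw(Q_j(v)+N_j)\ge j+1&\iff v\text{ is high at stage }j.
\end{aligned}
\]
For the second line, note that if $v$ is not high, then deleting $\{v\}$ or
$P_j(Q_j(v))$ leaves only components of pathwidth less than $j$.

Let $Y$ be the set of stages $i>j$ at which $v$ is low. For every rooted tree $U$,
\[
\pw(Q_j(v)+U)\ge j+1\iff\pw\Bigl(T(v)+U+\sum_{i\in Y}G_i\Bigr)\ge L+1 .
\]
This follows by applying \eqref{eq-peel} for $i=L,\dots,j+1$. If $v$ is high at stage
$i$, use the critical node. If $v$ is low, use the child of the root of $G_i$.

Thus, given the earlier statuses of $v$, its next status is determined by two pathwidth
tests on trees of polynomial size. There are only $\Oh(2^L)=\Oh(n)$ possible status
sequences, and we test all their entries in parallel. Exactly the correct sequence
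passes, since any other fails at its first wrong entry. So the stage at which each node
is deleted can be computed in $\uNC^1$.

These stages determine all components and paths in $\uTC^0$. Orient each path by the
preorder numbers of its ends, and order components by their tops. Unfolding the
construction from the first paragraph gives one bag for each node $v$. It contains $v$,
the successor of $v$ on its path if there is one, and the node of $P_j(K_j(v))$ nearest
to $v$ for each stage $j$ that $v$ survives and at which this path is nonempty. The
order of two bags is decided at the last stage at whose start their nodes share a
component. Hence the bags can be listed in $\uTC^0$, and the width is at most $L$.

Adjacency lists can be converted into a term in logarithmic space. For hardness, we
adapt the reduction used in \cite{GL26} for Strahler numbers. Given the edges of a
directed path and two distinct nodes $u,v$, it is complete for logarithmic space to
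decide whether $v$ precedes $u$ \cite{Ete97}. Attach by new edges one copy of $N_2$ to
the first node, two copies of $N_2$ to $v$, and two copies of $N_3$ to $u$. If $v$
precedes $u$, two applications of Theorem~\ref{thm-three} give pathwidth at least $4$.
Otherwise, deleting $u$ and the roots of its two copies of $N_3$ leaves components of
pathwidth at most $2$, so the pathwidth is at most $3$.
\end{proof}

\section{Treedepth and tree evaluation}\label{sec-td}

The \emph{tree evaluation problem} \cite{CMW12} can be stated as follows:
\begin{itemize}
\item Input: a complete binary tree of height $h\ge1$, with a value from
$\{0,\dots,k-1\}$ at every leaf and the table of a binary operation on this set at
every inner node, and a number $\theta<k$.
\item Question: Is the value of the root at least $\theta$?
\end{itemize}

\begin{theorem}\label{thm-td}
Tree evaluation is logspace reducible to the problem of deciding whether a tree of
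maximum degree three has treedepth at least a given number. It is also logspace
reducible to the problem of Section~\ref{sec-main} for every exceptional scheme.
\end{theorem}

We use the standard description of treedepth by rankings. A \emph{ranking} labels the
nodes with numbers $0,1,2,\dots$ so that the path between two distinct nodes with equal
labels contains a larger label. The treedepth is the least number of labels needed.
Call a node \emph{exposed} if no ancestor has a larger label. Exposed nodes have
distinct labels. The \emph{weight} of a ranking is the sum of $2^i$ over the labels $i$
of exposed nodes, and $x(T)$ denotes the least weight of a ranking of $T$. Then
$\td(T)=\lfloor\log x(T)\rfloor+1$.

The next lemma is the greedy ranking algorithm of \cite{IRV88,Sch89} for two children.

\begin{lemma}\label{lem-greedy}
Let the root of $T$ have subtrees $T_1,T_2$, and put $x_l=x(T_l)$, with $x_2=0$ if
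$T_2$ is missing. If the binary expansions of $x_1$ and $x_2$ have no $1$ in common,
then $x(T)=x_1+x_2+1$. If $i$ is the highest place where both have a $1$, then
$x(T)=2^i(\lfloor x_1/2^i\rfloor+\lfloor x_2/2^i\rfloor)$.
\end{lemma}

\begin{proof}
Fix rankings of the subtrees with weights $x_1,x_2$. The root may take exactly those
labels that are exposed in neither subtree and exceed all labels exposed in both. The
least such label minimises the weight and gives the stated value. This value equals
$1+\max\{y_1\vee y_2:y_1\le x_1,\ y_2\le x_2\}$, where $\vee$ is bitwise disjunction.
It is therefore monotone in $x_1$ and $x_2$, so rankings of larger weight do not help.
\end{proof}

In particular, adding a new root above a tree increases $x$ by one. A path with $M$
nodes, rooted at an end, has $x=M$.

Fix a power of two $m$. We say that a tree \emph{stores} $y\in\{0,\dots,m-1\}$
\emph{with offset} $C$ if $x(T)=C+y$. Offsets are always powers of two with
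$C\ge16m^2$.

\begin{lemma}\label{lem-gadgets}
The following operations can be carried out by adding $\Oh(C)$ nodes with at most two
children each. The added part does not depend on the stored values and is computable in
space $\Oh(\log C)$.
\begin{enumerate}[label=(\roman*)]
\item From trees that store $y_1$ and $y_2$ with offset $C$, where $y_1$ and $y_2$ have
no binary $1$ in common, obtain a tree that stores $y_1+y_2$ with offset $4C$.
\item Given a nondecreasing map $\varphi$ on $\{0,\dots,m-1\}$ and a tree that stores
$y$ with offset $C$, obtain a tree that stores $\varphi(y)$ with offset $4C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), add $C$ new roots to the second tree, join the two trees below a common root,
and add $C-1$ further roots.

For (ii), put $M=2m$. For $a\in\mathbb Z$ define $f_a\colon\mathbb Z\to\mathbb Z$ as
follows. For every $a'\equiv a\pmod{2M}$, it sends $a'+1,\dots,a'+M$ to $a'$, and it
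fixes all other integers. This map commutes with adding multiples of $2M$.

By Lemma~\ref{lem-greedy}, joining a tree and a path with $M$ nodes below a new root
changes $x$ into $f_{M-1}(x)+M+1$. Let $\delta=(M-1-a)\bmod2M$. Adding $\delta$ roots
before this operation and $3M-1-\delta$ roots after it changes $x$ into $f_a(x)+4M$.
This uses $4M$ nodes.

For $y=0,\dots,m-1$ in turn, apply first $f_{y-M}$ and then $f_{m+\varphi(y)-2M}$. We
claim that before round $y$, each input $y'<y$ has been sent to $m+\varphi(y')-2M$,
while each input $y'\ge y$ is unchanged. Indeed, in round $y$ the first map sends $y$ to
$y-M$. The second sends $y-M$ to $m+\varphi(y)-2M$, because $1\le m+y-\varphi(y)\le M$.
Since $\varphi$ is nondecreasing, the current images of all other inputs have residues
modulo $2M$ in the interval $[y+1,m+\varphi(y)]$. Both maps fix these residues. This
proves the claim.

So the $2m$ maps together send $y$ to $\varphi(y)-3m$. The corresponding trees use
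$16m^2$ nodes and change $C+y$ into $C+16m^2-3m+\varphi(y)$. Adding further roots raises
the offset to $4C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-td}]
By padding the tables, we may assume that $k$ is a power of two. Put $m=k^3$. We first
express the evaluation by the two operations of Lemma~\ref{lem-gadgets}. To simulate
arbitrary tables by monotone maps, we use each number together with its complement, an
idea that also occurs for monotone real circuits \cite{Ros97}.

For every node with value $y$, we build expressions for $y$ and for $\bar y=k-1-y$. At a
leaf these are constants. Consider an inner node whose children have values $y_1,y_2$.
Two layers of operations give
\[
z=ky_1+y_2\qquad\text{and}\qquad\bar z=k\bar y_1+\bar y_2=k^2-1-z .
\]
Write the required value, $y$ or $\bar y$, as $g(z)$, where
$g\colon\{0,\dots,k^2-1\}\to\{0,\dots,k-1\}$ is read from the table. The maps
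$z\mapsto kz+g(z)$ and $\bar z\mapsto k\bar z$ are nondecreasing. Their results have no
binary $1$ in common, and their sum is $k(k^2-1)+g(z)$. Subtracting the constant
$k(k^2-1)$ is again nondecreasing. Each of these maps extends to a nondecreasing map on
$\{0,\dots,m-1\}$. Thus five layers of operations simulate one level of the input tree.

We obtain an expression of depth $5h$ for the value $y$ of the root. Represent its
constants by paths, with offset $16m^2$, and apply Lemma~\ref{lem-gadgets}. The resulting
tree stores $y$ with offset $C=4^{5h}\cdot16m^2$ and has $2^{\Oh(h)}k^{\Oh(1)}$ nodes.
Add $C-\theta$ new roots to obtain a tree $T$ with $x(T)=2C+y-\theta$. Then
$\td(T)\ge\log(2C)+1$ if and only if $y\ge\theta$.

The tree $T$ has maximum degree three. A traversal of the expression needs
$\Oh(h+\log k)$ bits for its current location and counters, so $T$ is computable in
logarithmic space.

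By Lemma~\ref{lem-examples}(iii), this also settles the exceptional scheme with $s=1$. For
$s\ge2$, attach $s-1$ new leaves to every node of $T$. In an exceptional scheme, a piece
belongs to $\C_{j+1}$ if and only if it contains two disjoint pieces in $\C_j$. A piece of
the new tree with at least $s$ nodes restricts to a piece of $T$, and every piece of $T$
can be extended by its new leaves. Both operations preserve disjointness. By induction, the
new tree is in $\C_j$ for the given $s$ if and only if $T$ is in $\C_j$ for $s=1$.
\end{proof}

\section{Open problems}

\paragraph{The exact complexity of treedepth.}
Theorem~\ref{thm-td} gives hardness but not completeness. We do not know whether the
treedepth of trees reduces back to tree evaluation, or whether it can be computed in space
$\Oh(\log n\log\log n)$. The trees in our reduction have long paths, and the algorithm of
Cook and Mertz is designed for trees of logarithmic height.

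\paragraph{Schemes that are part of the input.}
The constants in the proof of Theorem~\ref{thm-main} depend on $d$ and $s$. We do not know
whether the $\uNC^1$ bound still holds when these numbers are given with the tree.

\end{document}
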